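# A short proof of the unique-solution theorem with innocuous divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durier, Hirschkoff and Sangiorgi proved that a guarded system of CCS equations has a unique solution up to weak bisimilarity, provided that all divergences of its syntactic solution are innocuous. We give a short direct proof. We unfold an arbitrary solution exactly once and compare the result with the syntactic solution, one transition at a time. No iterated unfoldings of the equations are needed. Infinite systems and innocuous divergences are covered by the same argument.

## 1. The theorem

### Setting

We use the setting of [1]. An action $\mu$ is a name $a$, a co-name $\bar a$, or the invisible action $\tau$. *Expressions* are defined inductively by

$$F ::= \textstyle\sum_{k\in J}\mu_k.F_k \;\;\big|\;\; C \;\;\big|\;\; X_i \;\;\big|\;\; (F\mid F) \;\;\big|\;\; \nu a\,F .$$

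Here $J$ is countable, $C$ is a constant, and the variables $X_i$ are indexed by a countable set $I$. A *process* is an expression without variables. Each constant has a definition $C\triangleq D$, where $D$ is a process. Transitions are given by the following rules, with the symmetric rules for $\mid$ omitted:

$$
\frac{}{\sum_k\mu_k.F_k\xrightarrow{\mu_j}F_j}
\qquad
\frac{D\xrightarrow{\mu}G}{C\xrightarrow{\mu}G}\;(C\triangleq D)
\qquad
\frac{F\xrightarrow{\mu}G}{\nu a\,F\xrightarrow{\mu}\nu a\,G}\;(\mu\ne a,\bar a)
$$

$$
\frac{F\xrightarrow{\mu}G}{F\mid F'\xrightarrow{\mu}G\mid F'}
\qquad
\frac{F\xrightarrow{a}G\quad F'\xrightarrow{\bar a}G'}{F\mid F'\xrightarrow{\tau}G\mid G'}
$$

For a tuple of processes $P=(P_i)_{i\in I}$, the process $F[P]$ is obtained by syntactically replacing each $X_i$ with $P_i$.

In any labelled transition system (LTS), write $S\overset{w}{\Longrightarrow}T$ for a finite, possibly empty, path whose visible labels spell the word $w$. Let $\hat\mu$ be $\mu$ if $\mu$ is visible, and the empty word otherwise. A relation is a *weak bisimulation* if, for each related pair, every step $\xrightarrow{\mu}$ of either state can be answered by a path $\overset{\hat\mu}{\Longrightarrow}$ of the other, with related endpoints. The largest weak bisimulation is $\approx$. States of different LTSs are compared in their disjoint union.

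We use only two textbook facts [2], both of which are also used in [1].

* **(B1)** The relation $\approx$ is an equivalence. If $S\approx S'$ and $S\overset{w}{\Longrightarrow}T$, then $S'\overset{w}{\Longrightarrow}T'$ for some $T'\approx T$.
* **(B2)** On processes, $\approx$ is preserved by parallel composition, restriction and sums of prefixed terms. Hence, if $P_i\approx Q_i$ for all $i$, then $F[P]\approx F[Q]$ for all $F$.

A system of equations $\{X_i=E_i\}_{i\in I}$ is *guarded* if every variable occurrence in every $E_i$ lies under a prefix, which may be $\tau$. A *solution* is a tuple of processes $P$ with $P_i\approx E_i[P]$ for all $i$. The *syntactic solution* is the tuple of constants $K_i\triangleq E_i[K]$. It is a solution, since $K_i$ and $E_i[K]$ have the same transitions.

A *divergence* of a state is an infinite path from it with only finitely many visible labels. A divergence of $K_i$ is *innocuous* if, over all derivations of its transitions, the constant rule is applied to the constants $K_j$ $(j\in I)$ only finitely many times in total.

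> **Theorem** (Durier, Hirschkoff and Sangiorgi [1]). Let $\{X_i=E_i\}_{i\in I}$ be guarded, and suppose that every divergence of every $K_i$ is innocuous. Then any two solutions are componentwise weakly bisimilar.

This is the theorem "Unique solution with innocuous divergences" of [1, §3.2]. It contains the other main theorem of that paper [1, §3.1], in which the $K_i$ do not diverge at all.

### Previous work

Milner [2] proved uniqueness for strongly guarded, sequential equations. Roscoe [3] obtained uniqueness from divergence-freedom in a denotational model of CSP. His argument concerns failures semantics, in which every divergence is catastrophic. Sangiorgi [4] avoids divergence conditions by replacing equations with contractions, which changes the notion of solution. Van Glabbeek [5] proves uniqueness for a wide class of languages, for strong equivalences. None of these results gives the theorem above.

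The simplest proof of the theorem that I know is the one in [1], on which later applications such as [6, 7] build. It has four stages.

1. It introduces all finite unfoldings $E^n$ and their reducts, and a property of systems called *protecting its solutions*.
2. It shows that this property implies uniqueness.
3. It proves the property for divergence-free equations. To do so it builds nested transition sequences of ever deeper unfoldings and turns their limit into a divergence of $K$.
4. It revisits that construction to count uses of the constant rule, which handles innocuous divergences.

### What is new

The contribution is the proof. Given a solution $P$, we fix the single tuple $Q_i=E_i[P]$. Then $F[K]$ and $F[Q]$ have corresponding transitions for every expression $F$. The correspondence is **exact** unless the step unfolds some $K_j$, and in that case it holds **up to $\approx$**. An exact step shortens the path we are trying to imitate. Innocuousness says that inexact steps cannot keep occurring.

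The idea that a failed imitation produces a divergence comes from [1], following Roscoe. The observation that the first move of a guarded expression does not depend on its arguments is Milner's [2], and is reproved below. Termination arguments for weak simulation also appear in the work of Pous [8] and of Griffioen and Vaandrager [9].

## 2. The proof

### Imitating a path

Consider an LTS in which some transitions are *marked*. Call a state *tame* if each of its divergences contains only finitely many marked steps. States reachable from a tame state are tame.

Let $h$ map the states of this LTS to the states of another. Two transitions with the same label,

$$F\xrightarrow{\mu}G\qquad\text{and}\qquad h(F)\xrightarrow{\mu}T,$$

*match* if $T=h(G)$, or if the first is marked and $T\approx h(G)$. Call $h$ *faithful at $F$* if every transition of $F$ matches some transition of $h(F)$, and every transition of $h(F)$ matches some transition of $F$.

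**Lemma 1.** *If $h$ is faithful at every state, then $F\approx h(F)$ for every tame $F$.*

*Proof.* We show that $\{(F,S): F\text{ is tame and }h(F)\approx S\}$ is a weak bisimulation. Take such a pair $(F,S)$.

Suppose $F\xrightarrow{\mu}G$. Then $h(F)\xrightarrow{\mu}T\approx h(G)$ for some $T$, so $S\overset{\hat\mu}{\Longrightarrow}S'\approx h(G)$ for some $S'$, as required.

Suppose $S\xrightarrow{\mu}S'$. We maintain two finite paths,

$$
\underbrace{F\overset{u}{\Longrightarrow}G}_{\text{done}}
\qquad\text{and}\qquad
\underbrace{h(G)\overset{v}{\Longrightarrow}U}_{\text{pending}},
\qquad\text{with } uv=\hat\mu \text{ and } U\approx S'.
$$

Initially the done path is empty, and a pending path exists because $h(F)\approx S$. While the pending path is nonempty, remove its first step $h(G)\xrightarrow{\alpha}T$ and append a matching step $G\xrightarrow{\alpha}G'$ to the done path.

* If the appended step is unmarked, then $T=h(G')$. Keep the rest of the pending path, which is one step shorter.
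* If it is marked, then $T\approx h(G')$. By (B1), replace the rest of the pending path with a path from $h(G')$ that has the same visible labels and a bisimilar endpoint.

If this went on forever, the done path would grow into a divergence of $F$, since it has at most one visible label. As $F$ is tame, all its steps from some point on would be unmarked. The finite pending path would then shrink forever, which is impossible.

So the pending path becomes empty. At that point $F\overset{\hat\mu}{\Longrightarrow}G$ and $h(G)=U\approx S'$, as required. ∎

### Substitution is faithful

Let the variables behave as the syntactic solution, by adding the rule

$$\frac{E_i\xrightarrow{\mu}G}{X_i\xrightarrow{\mu}G}\;(\mathsf{var}).$$

Mark a transition between expressions if it has a derivation that uses $\mathsf{var}$. Derivations of transitions of processes involve only processes, so those transitions are unchanged and unmarked.

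For a tuple of processes $R$, write $[R]$ for the map $F\mapsto F[R]$ from expressions to processes.

**Lemma 2.** *The map $[R]$ is faithful at every sum and every constant. If it is faithful at $F$ and $F'$, then it is faithful at $F\mid F'$ and at $\nu a\,F$.*

*Proof.* A sum $\sum_k\mu_k.F_k$ moves by $\mu_k$ to $F_k$, and its image moves by $\mu_k$ to $F_k[R]$. Neither has any other transition. A constant and its successors are processes, so they are fixed by $[R]$.

Substitution commutes with $\mid$ and $\nu a$, and whether a rule for these operators applies depends only on the labels of its premises. Given a transition of the compound expression or of its image, replace each premise of its last rule by a matching transition on the other side, and apply the same rule. We obtain two transitions with the same label: one of the expression, with target $G$, and one of its image, with target $T$.

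If all premises on the expression side are unmarked, then $T=G[R]$. Otherwise the conclusion on that side is marked too, and $T\approx G[R]$ by (B2). In both cases the transitions match. ∎

### Proof of the theorem

*Each $X_i$ is tame.* Substituting $K$ for the variables turns a derivation of $F\xrightarrow{\mu}G$ into a derivation of $F[K]\xrightarrow{\mu}G[K]$. Each use of $\mathsf{var}$ becomes a use of the constant rule for some $K_j$. A divergence of $X_i$ with infinitely many marked steps would therefore give a non-innocuous divergence of $K_i$.

Now let $P$ be a solution and put $Q_i=E_i[P]$. Then $P_i\approx Q_i$ for all $i$.

*The map $[Q]$ is faithful at each $X_i$.* Since $E_i$ is guarded, it is built from sums and constants using only $\mid$ and $\nu$. Hence none of its transitions is marked, and by Lemma 2 the map $[P]$ is faithful at $E_i$. Moreover, $X_i$ has the same moves as $E_i$. So the transitions of $X_i[Q]=E_i[P]$ are exactly

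$$X_i[Q]\xrightarrow{\mu}G[P],\qquad\text{where } X_i\xrightarrow{\mu}G .$$

Every transition of $X_i$ is marked, and $G[P]\approx G[Q]$ by (B2). Thus these transitions match.

By Lemma 2 and structural induction, $[Q]$ is faithful at every expression. Lemma 1 gives

$$X_i\;\approx\;X_i[Q]\;=\;Q_i\;\approx\;P_i .$$

The left-hand side does not depend on $P$. Hence any two solutions are componentwise weakly bisimilar. ∎

## 3. Comparison with the original proof

The proof above uses no unfoldings $E^n$, no reducts of unfoldings, and no property of protecting solutions. It builds one path in one fixed LTS, and the size of $I$ plays no role. Innocuous divergences need no second argument, because the hypothesis is precisely what stops the loop in Lemma 1.

The proof also removes a piece of bookkeeping. Unfolding an expression expands variables that never move, so paths of unfoldings are not literally paths of the syntactic solution. For example, with $E=a.X$, the unfolding of $X\mid X$ moves to $X\mid a.X$, whereas $K\mid K$ has no transition to $K\mid a.K$. An argument through unfoldings must fold such idle copies back while keeping count of the constant rule. This is left implicit in [1]. Here each derivation becomes a derivation for the syntactic solution by plain substitution.

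Finally, the argument works one component at a time. In any guarded system, if the divergences of a particular $K_i$ are innocuous, then all solutions agree at $i$ up to $\approx$, with no divergence assumption on the other components.

## 4. The abstract formulation

Lemma 1 also gives the language-independent theorem of [1, §4.1]. This section is not needed for the proof above.

Let $\mathcal O$ be a set of functions on the states of an LTS. For $g,g'\in\mathcal O$, write $g\xrightarrow{\mu}g'$ if $g(x)\xrightarrow{\mu}g'(x)$ for all states $x$. Call $g$ *autonomous* if every transition of every $g(x)$ arises in this way. As in [1], assume that:

* $\mathcal O$ contains the identity and is closed under composition;
* its members preserve $\approx$;
* for $g,g'\in\mathcal O$, if $g'$ is autonomous then so is $g\circ g'$.

Fix $f\in\mathcal O$ such that $f^p$ is autonomous for some $p\ge1$. For $g\in\mathcal O$, let $m(g)$ be the least $m\geq 0$ such that $g\circ f^m$ is autonomous. Then $m(g)\le p$. The rules of [1] give the formal terms $g\circ f^\infty$, which include $f^\infty=f\circ f^\infty$, the transitions

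$$g\circ f^\infty\xrightarrow{\mu}g'\circ f^\infty\quad\iff\quad g\circ f^{m(g)}\xrightarrow{\mu}g' .$$

Mark such a transition if $m(g)>0$, that is, if deriving it unfolds $f^\infty$.

**Corollary.** *If $f^\infty$ is tame, then every state $x$ with $x\approx f(x)$ satisfies $x\approx f^\infty$. Hence $X=f(X)$ has at most one solution up to $\approx$.*

*Proof.* By induction, $f^k(x)\approx x$ for all $k$. Put $h(g\circ f^\infty)=g(f^p(x))$. With $m=m(g)$, this state equals $(g\circ f^m)(f^{p-m}(x))$. By autonomy, its $\mu$-successors are exactly the states $g'(f^{p-m}(x))$ with $g\circ f^m\xrightarrow{\mu}g'$.

Such a successor equals $h(g'\circ f^\infty)$ if $m=0$, and is bisimilar to it in any case. So $h$ is faithful everywhere, and Lemma 1 gives $f^\infty\approx f^{p+1}(x)\approx x$. ∎

A state with no divergences is tame, so the corollary contains the abstract unique-solution theorem that the authors of [1] formalised in Coq. It also allows divergences that unfold $f^\infty$ only finitely often, as in CCS. In the abstract setting, [1] phrases innocuousness differently, through divergences of the powers $f^n$. I do not compare those two phrasings, nor treat the adaptations in [1] to other behavioural relations and to name passing.
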